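\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}

\title{Genus One Curves through Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\noindent
Fix a central simple algebra $A$ over an arbitrary field $K$, and write $X$
for its Brauer-Severi variety. Clark and Saltman asked whether $X$ must
receive a morphism from a genus one curve $C$ over $K$, where $C$ is
understood to be smooth, projective, and geometrically connected. Since a
rational map from $C$ to $X$ is a morphism, this amounts to asking that
$K(C)$ split $A$, so only the Brauer class of $A$ matters. De Jong and Ho
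\cite{dJH} showed that the answer is yes in degree at most $5$. This note
gives a simpler proof of their theorem, in a slightly stronger form.

\medskip\noindent
\textbf{Theorem.}
\emph{Suppose that $A$ has index $i \leq 5$, and let $L/K$ be a separable
splitting field of degree $i$. Then there is a genus one curve $C$ over $K$
with a morphism $C \to X$ and with $C(L) \neq \emptyset$.}

\medskip\noindent
Such a field $L$ always exists \cite[\S 4.5]{GS}. The idea of the proof is
that a genus one curve is determined by nine general points of $\PP^2$, by
eight general points of $\PP^3$, or by five general points of $\Gr(2,5)$.
As $3 \mid 9$, $4 \mid 8$, and $5 \mid 5$, on the twist of each variety by
$A$ we can take these points to be the conjugates of some $L$-points. The
curve through them is then defined over $K$.

\medskip\noindent
The case $i \leq 3$ is due to Swets \cite{Swets}. The proof in \cite{dJH}
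has one construction for each index. In index $4$ and $5$ it descends a
bundle to the product of $X$ with a second Brauer-Severi variety by computing
an obstruction in $\Br(K)$, and in index $5$ it quotes a result on the zero
loci of a rank $4$ bundle on $\PP^4 \times \PP^4$. The proof here needs none
of these steps. Mackall \cite{Mackall} reproved the index $4$ case by finding
a rational point on the space of elliptic quartics in $X$. Antieau and Auel
\cite[Theorem A]{AA} treated cyclic algebras of degree at most $5$ by explicit
descent on elliptic curves; with the cyclicity theorem of Belmans and Van den
Bergh \cite{BVdB}, this gives another proof in index $5$.

\medskip\noindent
The projective geometry used below is classical; see \cite{BH} for these
models of genus one curves. The idea of building a curve on a Galois orbit
already appears in a construction attributed to Artin, which joins conjugate
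points into a polygon when $A$ is cyclic. That construction, and what is known
in larger index, are described in the introduction of \cite{AAS}.

\section{Index 1 and Index 2}

\noindent
If $i = 1$, then $X$ has a rational point, and any elliptic curve with a
constant map to $X$ will do. By Wedderburn's theorem this covers finite
fields. If $i = 2$, then $A$ is Brauer equivalent to $M_2(Q)$ for a quaternion
algebra $Q$, and if $i \geq 3$, it is equivalent to a division algebra of
degree $i$. It is therefore enough to treat algebras of degree $3$, $4$, or
$5$, not necessarily division algebras, over an infinite field.

\section{Index 3, Index 4, and Index 5}

\noindent
Assume that $K$ is infinite and that $A$ has degree $n \in \{3,4,5\}$, so that
$i = [L:K]$ divides $n$. Let $K^s$ be the separable closure of $K$ in
$\bar{K}$, and put $\Gamma = \Gal(K^s/K)$. Define a Grassmannian $G$, a line
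bundle $H$ on it, and integers $r$, $m$, $d$ by the following table.
$$
\begin{array}{c|ccccc}
n & r & G = \Gr(r,n) & H & m & d \\ \hline
3 & 1 & \PP^2 & \OO(3) & 1 & 9 \\
4 & 1 & \PP^3 & \OO(2) & 2 & 8 \\
5 & 2 & \Gr(2,5) & \OO(1) & 5 & 5
\end{array}
$$
In each row the complete linear system $|H|$ embeds $G$ in $\PP^9$, by a
Veronese or Pl\"ucker embedding. As $\Gr(r,n)$ has dimension $r(n-r)$ and
canonical bundle $\OO(-n)$, each row satisfies
$$
\dim G = m+1, \quad \omega_G \cong H^{-m}, \quad m + d = 10, \quad
n \mid d, \quad \gcd(r,n) = 1.
$$
From here on the three rows are handled together.

\medskip\noindent
We first claim that \emph{over $\bar{K}$, there is a dense open set
$U \subset G^d$ such that the linear span of any $d$-tuple in $U$ meets $G$,
as a scheme, in a genus one curve.}
We use Bertini's theorem, valid in every characteristic
\cite[I, Corollaire 6.11]{Jou}: a general linear subspace of codimension $c$
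meets a smooth irreducible projective variety of dimension $s > c$ in a smooth
irreducible variety of dimension $s - c$. Thus $G \cap \Lambda$ is a smooth
irreducible curve for all $\Lambda$ in a dense open set $\Omega$ of subspaces
of codimension $m$. By adjunction this curve has trivial canonical bundle, so
its genus is one. Let $U$ be the open set of linearly independent $d$-tuples
whose span lies in $\Omega$. We need only check that $U$ is nonempty.

\medskip\noindent
If an integral projective variety $Z$ spans its ambient space, then any
hyperplane section $Z \cap \{h = 0\}$ spans the hyperplane. Indeed, if a
linear form $\ell$ vanishes on this subscheme, then $\ell/h$ is regular on
$Z$, hence constant, so $\ell$ is a multiple of $h$. Applying this to $m$
general hyperplanes in turn, we see that for general $\Lambda$ the smooth
curve $G \cap \Lambda$ spans $\Lambda \cong \PP^{d-1}$. It therefore contains
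$d$ independent points, and these form a tuple in $U$.

\medskip\noindent
Now let $Y$ be the projective $K$-variety of right ideals of dimension $rn$ in
$A$; it is $X$ when $r = 1$. Over any splitting field of $A$ it becomes
isomorphic to $G$ \cite[\S 1.C]{KMRT}. Fix an identification
$Y_{K^s} = G_{K^s} \subset \PP^9_{K^s}$, and so regard $U$ as an open subset
of $Y_{\bar{K}}^d$. The \'etale algebra $E = L^{d/i}$ has exactly $d$
homomorphisms $\sigma_1, \ldots, \sigma_d$ to $K^s$ over $K$. A point
$y \in Y(E)$ thus has $d$ conjugates $y_j = \sigma_j(y) \in Y(K^s)$, and
$\Gamma$ permutes them.

\medskip\noindent
We next claim that \emph{$(y_1, \ldots, y_d) \in U$ for some $y \in Y(E)$.}
Since $Y_E \cong G_E$, there is an open immersion
$\varphi \colon \Aff^{m+1}_E \to Y_E$. Its base change along $\sigma_j$ is an
open immersion $\varphi_j \colon \Aff^{m+1}_{\bar{K}} \to Y_{\bar{K}}$, and for
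$a \in E^{m+1}$ the conjugates of $\varphi(a)$ are the points
$\varphi_j(\sigma_j a)$. The map
$a \mapsto (\sigma_1 a, \ldots, \sigma_d a)$ induces an isomorphism
$$
E^{m+1} \otimes_K \bar{K} \longrightarrow (\bar{K}^{m+1})^d.
$$
As $K$ is infinite, the image of $E^{m+1}$ is Zariski dense. It therefore
meets the nonempty open set
$(\varphi_1 \times \cdots \times \varphi_d)^{-1}(U)$, which proves the claim.

\medskip\noindent
Choose such a $y$. The span of the $y_j$ cuts out a genus one curve on
$Y_{K^s}$, namely the scheme-theoretic intersection of all divisors in $|H|$
that contain $y_1, \ldots, y_d$. The group $\Gamma$ permutes these points, and
it fixes the class of $H$, since it preserves the ample generator of
$\Pic(Y_{K^s}) \cong \mathbb{Z}$. The curve is therefore $\Gamma$-stable, and
descends to a genus one curve $C \subset Y$ over $K$. By construction
$y \in C(E)$, so $C(L) \neq \emptyset$.

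\medskip\noindent
Finally, the generic point of $C$ gives a right ideal of dimension $rn$ in
$A_{K(C)}$. If this algebra has index $e$, its simple right module has
dimension $en$, so $e$ divides $r$. But $e$ also divides $n$, and hence
$e = 1$. Thus $K(C)$ splits $A$, and the theorem is proved. \qed

\section{Embedding the curve}

\noindent
The curves in \cite{dJH} are double covers of $X$ in degree $2$, and lie
inside $X$ in degrees $3$, $4$, and $5$. This too follows from the theorem.
More generally, \emph{if $A$ has degree $N \geq 2$ and $C$ is as in the
theorem, then some morphism $C \to X$ is given over $K^s$ by a complete linear
system of degree $N$.} Such a morphism is a double cover if $N = 2$ and a
closed immersion if $N \geq 3$. The argument is a variant of
\cite[Proposition 2.5]{MR}.

\medskip\noindent
Recall that a $\Gamma$-invariant class $M \in \Pic(C_{K^s})$ has an
obstruction $\delta(M) \in \Br(K)$, which is unchanged on twisting $M$ by a
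divisor defined over $K$. If $M$ is the pullback of $\OO(1)$ under a morphism
$C \to X$, then $\delta(M)$ is the class of $X$. If $M$ is globally generated,
then the morphism defined by $|M|$ descends to a morphism from $C$ to a
Brauer-Severi variety of class $\delta(M)$ \cite[Theorem 3.4]{Liedtke}.

\medskip\noindent
Start with the pullback $M$ of $\OO(1)$ under any morphism $C \to X$. Since
$C(L) \neq \emptyset$, the curve has a divisor of degree $i$ over $K$, and
after twisting by a multiple of it we may assume $N \leq \deg M < N + i$.
Then $M$ is globally generated, and $|M|$ maps $C$ to a Brauer-Severi variety
$X'$ of dimension $\deg M - 1$ with the same class as $X$. The index $i$
therefore divides both $\deg M$ and $N$, which forces $\deg M = N$ and
$X' \cong X$. \qed

\end{document}
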